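\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vphi}{\varphi}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the mean field limit for Bose mixtures\\ in Sobolev trace norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Anapolitanos, Hott and Hundertmark on the convergence of a two-species Bose gas to coupled Hartree dynamics in Sobolev trace norms. The kinetic energy is either magnetic, with $A\in L^2_{\mathrm{loc}}(\R^3;\R^3)$, or semi-relativistic. We compare the many-body wave function with a vector in which the observed particles are exactly condensed. The two vectors are close in $L^2$ and have the same energy, and all the estimates follow from these two facts. In the semi-relativistic case the argument also gives convergence in the energy trace norm, at rate $N^{-1/4}$, under the original hypotheses.
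\end{abstract}

\section{Introduction}

Consider $N=N_1+N_2$ bosons in $\R^3$, with $N_1,N_2\ge2$. The particles $1,\dots,N_1$ belong to species $1$ and the others to species $2$. The Hamiltonian is
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N T_j+\sum_{i<j}c_{ij}u_{ij}.
\end{equation}
If particle $j$ has species $a$, then $T_j$ is the operator $T^{(a)}$ acting in $x_j$, where, with masses $m_a>0$,
\[
T^{(a)}=\frac{1}{2m_a}D_A^2,\quad D_A=-\ii\nabla+A,\qquad\text{or}\qquad T^{(a)}=\sqrt{m_a^2-\Delta}.
\]
If $i$ and $j$ have species $a$ and $b$, then $u_{ij}=u^{(a,b)}(x_i-x_j)$, with
\[
u^{(a,b)}(x)=u^{(b,a)}(x)=\lambda^{(a,b)}\frac{\e^{-\mu^{(a,b)}|x|}}{|x|},\qquad
c_{ij}=\begin{cases}(N_a-1)^{-1}&\text{if }a=b,\\ (N_1N_2)^{-1/2}&\text{if }a\neq b.\end{cases}
\]
Here $\lambda^{(a,b)}\in\R$ and $\mu^{(a,b)}\ge0$. We study the evolution of a pair of condensates,
\begin{equation}\label{eq:Schr}
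\Psi_t=\e^{-\ii tH_N}\big(\psi_0^{\otimes N_1}\otimes\vphi_0^{\otimes N_2}\big),\qquad \|\psi_0\|=\|\vphi_0\|=1.
\end{equation}
For large $N$ and fixed $R=\sqrt{N_1/N_2}$, it is described by the Hartree system
\begin{equation}\label{eq:Hartree}
\begin{aligned}
\ii\partial_t\psi_t&=(T^{(1)}+V^{(1)}_t)\psi_t,\qquad& V^{(1)}_t&=u^{(1,1)}*|\psi_t|^2+R^{-1}u^{(1,2)}*|\vphi_t|^2,\\
\ii\partial_t\vphi_t&=(T^{(2)}+V^{(2)}_t)\vphi_t,& V^{(2)}_t&=u^{(2,2)}*|\vphi_t|^2+R\,u^{(1,2)}*|\psi_t|^2.
\end{aligned}
\end{equation}

For mixtures, convergence of the reduced density matrices in trace norm was obtained by Heil \cite{He} and by Michelangeli and Olgiati \cite{MO}, using the counting method of \cite{Pi,KP}. Fock space proofs are given in \cite{OM,Lee}. Anapolitanos, Hott and Hundertmark \cite{AHH} proved convergence in Sobolev trace norms, building on the one-species argument of \cite{AH}. The purpose of this paper is to prove their theorems more simply. We compare the methods, and credit the ideas we borrow, after the statements.

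\subsection{Hypotheses and global solutions of \eqref{eq:Hartree}}

We fix $R>0$ and consider only pairs $(N_1,N_2)$ with $N_1=R^2N_2$.\footnote{The factor $(N_a-1)^{-1}$ requires $N_a\ge2$. One could allow $N_a=1$ by omitting the corresponding interaction. For given $R$ this adds at most one pair $(N_1,N_2)$. For that pair, Appendix \ref{app:A} (with the omitted potential set to zero) and energy conservation bound \eqref{eq:d} by $C(k+l)$, so all our estimates persist with a larger $C$.} Write $H^1_A=\{f\in L^2(\R^3):D_Af\in L^2\}$ and $\lambda_-=\max(-\lambda,0)$. We work under one of the two sets of hypotheses of \cite{AHH}.
\begin{enumerate}[leftmargin=3.2em]
\item[(M)] \emph{Magnetic case.} $A\in L^2_{\mathrm{loc}}(\R^3;\R^3)$, $T^{(a)}=D_A^2/(2m_a)$ with form domain $H^1_A$, and $\psi_0,\vphi_0\in H^1_A$.
\item[(SR)] \emph{Semi-relativistic case.} $T^{(a)}=\sqrt{m_a^2-\Delta}$, $\psi_0,\vphi_0\in H^1$, and
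\[
\lambda^{(1,1)}_-,\lambda^{(2,2)}_-<\frac4\pi,\qquad
\big(\lambda^{(1,2)}_-\big)^2<\Big(\frac4\pi-\lambda^{(1,1)}_-\Big)\Big(\frac4\pi-\lambda^{(2,2)}_-\Big).
\]
In this case we set $A=0$.
\end{enumerate}
In both cases $H_N$ is the self-adjoint operator defined by the form \eqref{eq:H} on the form domain $\cQ$ of $\sum_jT_j$; see Appendix \ref{app:A}. We denote by $Y$ the form domain of $T^{(a)}$, which is $H^1_A$ under (M) and $H^{1/2}$ under (SR). The Hartree energy is
\[
\cE(\psi,\vphi)=R\,\scp{\psi}{(T^{(1)}+\tfrac12V^{(1)})\psi}+R^{-1}\scp{\vphi}{(T^{(2)}+\tfrac12V^{(2)})\vphi}.
\]
The constants $C,c,D,D_1,D_2>0$ depend only on $R,\psi_0,\vphi_0$ and the fixed data $A,m_a,u^{(a,b)}$. They never depend on $N$, on $t$, or on the parameters $k,l,\theta$ below.

\begin{theorem}\label{thm:wp}
Under {\rm(M)} or {\rm(SR)}, the system \eqref{eq:Hartree} has a unique global mild solution with $\psi,\vphi\in C([0,\infty);H^1_A)$, and these functions belong to $C^1([0,\infty);Y^*)$. The $L^2$-norms and $\cE$ are conserved. The quantity $\nu(t):=\|D_A\psi_t\|+\|D_A\vphi_t\|$ satisfies $\nu(t)\le C$ under {\rm(M)} and $\nu(t)\le C\e^{Ct}$ under {\rm(SR)}.
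\end{theorem}

This result is known \cite{AHH}. We prove it in Appendix \ref{app:B}, so that nothing below depends on \cite{AHH} or \cite{AH}.

\subsection{Main results}

Let $0\le k\le N_1$ and $0\le l\le N_2$, with $k+l\ge1$. Let $I$ consist of the first $k$ particles of species $1$ and the first $l$ particles of species $2$. With $h_j:=1+T_j$, define
\begin{gather*}
\gamma^{(k,l)}_{N,t}:=\Tr_{I^c}|\Psi_t\rangle\langle\Psi_t|,\qquad
P^{(k,l)}_t:=(|\psi_t\rangle\langle\psi_t|)^{\otimes k}\otimes(|\vphi_t\rangle\langle\vphi_t|)^{\otimes l},\\
S_{k,l,\theta}:=\sum_{j\in I}h_j^\theta .
\end{gather*}
The quantity to be estimated is the Sobolev trace distance
\begin{equation}\label{eq:d}
d_\theta(t):=\Tr\Big|S_{k,l,\theta}^{1/2}\big(\gamma^{(k,l)}_{N,t}-P^{(k,l)}_t\big)S_{k,l,\theta}^{1/2}\Big|,\qquad 0\le\theta\le1 .
\end{equation}

\begin{theorem}[Magnetic case]\label{thm:M}
Assume {\rm(M)}.
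\begin{enumerate}[label={\rm(\arabic*)}]
\item For all $\theta\in[0,1)$ and $t\ge0$,
\[
d_\theta(t)\le C\,\frac{(k+l)^{(3-\theta)/2}}{N_1^{(1-\theta)/2}}\,\e^{Dt}.
\]
\item For fixed $k,l$ and $t\ge0$, we have $d_1(t)\to0$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Semi-relativistic case]\label{thm:SR}
Assume {\rm(SR)}.
\begin{enumerate}[label={\rm(\arabic*)}]
\item For all $\theta\in[0,1)$ and $t\ge0$,
\[
d_\theta(t)\le C\,\frac{(k+l)^{(3-\theta)/2}}{N_1^{(1-\theta)/2}}\,\e^{D_1\e^{D_2t}}.
\]
\item For all $\theta\in[0,1]$ and $t\ge0$,
\[
d_\theta(t)\le C(k+l)\Big(\frac{k+l}{N}\Big)^{(2-\theta)/4}\e^{D_1\e^{D_2t}}.
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:M} and Theorem \ref{thm:SR}(1) are Theorems 1.2 and 1.3 of \cite{AHH}. Theorem \ref{thm:SR}(2) is an addition. As in \cite{AHH}, the bounds control unbounded observables.

\begin{corollary}
Let $\theta\in[0,1]$ and $\cO=S_{k,l,\theta}^{1/2}MS_{k,l,\theta}^{1/2}$ as a quadratic form, where $M$ is a bounded operator in the variables $I$. The expectations of $\cO$ in $\Psi_t$ and in $\psi_t^{\otimes k}\otimes\vphi_t^{\otimes l}$ differ by at most $\|M\|\,d_\theta(t)$.
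\end{corollary}

\begin{proof}
Apply $|\Tr(ML)|\le\|M\|\Tr|L|$ to the operator $L$ inside the modulus in \eqref{eq:d}.
\end{proof}

\begin{remark}
\begin{enumerate}[label=\arabic*),leftmargin=1.6em,itemsep=1mm]
\item The proof in \cite{AHH} follows \cite{AH} and works with density matrices. An eigenvalue argument reduces $d_\theta$ to a Hilbert--Schmidt norm and a trace, and each is interpolated separately. For $\theta=1$ it also needs convergence of the potential energies, weak compactness in the Hilbert--Schmidt class, and an argument that divides the kinetic energy between the species, with separate cases $k=R^2l$ and $k\neq R^2l$. The later paper \cite{Ho} uses the same interpolation and does not reach $\theta=1$.

We need none of these steps. We write $P^{(k,l)}_t$ as the reduced density matrix of a vector $\Theta$ close to $\Psi_t$. Cauchy--Schwarz bounds $d_\theta$ by a weighted norm of $\Psi_t-\Theta$. H\"older's inequality then settles $\theta<1$, and expanding a square settles $\theta=1$.

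\item Lemma \ref{lem:count} is the counting estimate of Pickl \cite{Pi} and Knowles and Pickl \cite{KP}. Its treatment of the off-diagonal terms is the one that \cite{AHH} takes from Petrat \cite{Pe}. We only arrange it as a single computation for all species and interactions. The projection inequality used in \eqref{eq:close} appears in \cite{AHH}, where its use is credited to Griesemer.

Comparing states through nearby purifications goes back to Uhlmann \cite{U}, and \eqref{eq:CS} is a weighted form of the usual proof of the Fuchs--van de Graaf upper bound \cite{FG}. Purifications, or Hilbert--Schmidt amplitudes, were combined with the counting method in \cite{An,LW} to treat mixed initial data in the unweighted trace norm.

Energy conservation is used to control the kinetic energy outside the condensate in \cite[Lemma 4.6]{KP} and in \cite{MPP}. Our version is the Radon--Riesz argument, applied to a few-body reduced Hamiltonian; both tools are classical.

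\item In \cite{AHH} the semi-relativistic case $\theta=1$ is left open, because the interaction is critical. This causes no difficulty here, since we keep the interaction inside the norm. Energy trace norm convergence for one species is known for more regular data. See \cite{MiS} for the semi-relativistic case with a regularized potential, including supercritical couplings, and \cite{Lu,MPP} for the non-relativistic case. We do not claim optimal rates. For instance, \cite{Lee} obtains $N^{-1}$ for non-relativistic mixtures with $A=0$ and $\theta=0$.
\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{thm:M} and \ref{thm:SR}}

We work in the full space $L^2(\R^{3N})$, with inner product antilinear in the first slot. Operators act as the identity in the variables they do not involve, and we often omit $t$. Hardy's inequality $\||\cdot-z|^{-1}f\|\le2\|\nabla f\|$ and the diamagnetic inequality $|\nabla|f||\le|D_Af|$ \cite[Theorem 7.21]{LL} give, for each potential $u=u^{(a,b)}$,
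\begin{equation}\label{eq:Hardy}
\sup_{z\in\R^3}\|u(\cdot-z)f\|\le C\|D_Af\|,\qquad f\in H^1_A.
\end{equation}

Let $x,x'$ be the positions of the first two particles of species $1$, and $y,y'$ those of the first two particles of species $2$. On $L^2(\R^{12})$ consider the $N$-independent form
\[
K:=R\big(T^{(1)}_x+\tfrac12u^{(1,1)}(x-x')\big)+R^{-1}\big(T^{(2)}_y+\tfrac12u^{(2,2)}(y-y')\big)+u^{(1,2)}(x-y)+\kappa .
\]
In Appendix \ref{app:A} we check that, for a suitable constant $\kappa$,
\begin{equation}\label{eq:coercive}
c\,(h_x+h_y)\le K\le C\,(h_x+h_y).
\end{equation}
Thus $K$ defines a positive self-adjoint operator. We write $\|F\|_K:=\|K^{1/2}F\|$, also when $F$ depends on further variables.

Since $R/N_1=R^{-1}/N_2=(N_1N_2)^{-1/2}$, averaging $K$ over all permutations of the particles within each species gives
\begin{equation}\label{eq:average}
\operatorname{average}(K)=(N_1N_2)^{-1/2}H_N+\kappa .
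\end{equation}
As $\Psi_t$ is invariant under these permutations, $\|\Psi_t\|_K$ is constant in time. For $\Phi_t:=\psi_t^{\otimes2}\otimes\vphi_t^{\otimes2}$, the quantity $\|\Phi_t\|_K^2=\cE(\psi_t,\vphi_t)+\kappa$ is constant by Theorem \ref{thm:wp}. The two norms agree at $t=0$. Hence
\begin{equation}\label{eq:energy}
\|\Psi_t\|_K=\|\Phi_t\|_K=\|\Phi_0\|_K\le C\qquad\text{for all $t$ and $N$.}
\end{equation}

\subsection{The case $\theta=0$}

Put $(f_j,V_j)=(\psi,V^{(1)}(x_j))$ if $j$ has species $1$, and $(f_j,V_j)=(\vphi,V^{(2)}(x_j))$ otherwise. Let $p_j=|f_j\rangle\langle f_j|$ act in $x_j$, and set $q_j=1-p_j$.

\begin{lemma}\label{lem:count}
The function $\alpha(t):=\max_j\|q_j\Psi_t\|$ satisfies $\alpha(t)^2\le N^{-1}\e^{G(t)}$, where $G(t)=C\int_0^t\nu(s)\,\dd s$.
\end{lemma}

\begin{proof}
Fix $j$; the indices $i,i'$ range over the other particles. Let
\[
\bar u_{ij}(x_j):=\int u_{ij}\,|f_i(x_i)|^2\,\dd x_i,\qquad W_i:=c_{ij}(u_{ij}-\bar u_{ij})\,p_j .
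\]
By the choice of the couplings, $\sum_ic_{ij}\bar u_{ij}=V_j$ and $c_{ij}\le C/N$. By \eqref{eq:Hardy}, both $\|u_{ij}p_j\|$ and $\|\bar u_{ij}\|_\infty$ are at most $C\nu$. So, with $w:=C\nu$,
\begin{equation}\label{eq:W}
\|W_i\|\le w/N,\qquad p_iW_ip_i=0,\qquad [W_i,q_{i'}]=0\quad(i'\ne i).
\end{equation}

The equations of motion give\footnote{The pairings are quadratic forms. We have $\Psi\in C(\cQ)\cap C^1(\cQ^*)$ and $f_j\in C(Y)\cap C^1(Y^*)$. Hence $p_j$ is norm continuous as an operator on $\cQ$, and $C^1$ as an operator $\cQ\to\cQ^*$. The product rule follows by dividing
$\scp{\Psi_s}{p_j(s)\Psi_s}-\scp{\Psi_t}{p_j(t)\Psi_t}=\scp{\Psi_s-\Psi_t}{p_j(s)\Psi_s}+\scp{\Psi_t}{(p_j(s)-p_j(t))\Psi_s}+\scp{p_j(t)\Psi_t}{\Psi_s-\Psi_t}$
by $s-t$ and letting $s\to t$.}
\begin{equation}\label{eq:derivative}
\frac{\dd}{\dd t}\|q_j\Psi\|^2=2\im\scp{\Psi}{(H_N-T_j-V_j)p_j\Psi}=2\im\Big\langle q_j\Psi,\sum_iW_i\Psi\Big\rangle .
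\end{equation}
For the second equality, write $\Psi=p_j\Psi+q_j\Psi$ in the first slot. The contribution of $p_j\Psi$ is real, and the terms of $H_N$ that do not involve $x_j$ vanish between $q_j$ and $p_j$.

By \eqref{eq:W}, $W_i\Psi=W_iq_i\Psi+Z_i$ with $Z_i:=q_iW_ip_i\Psi$. We have $\|W_iq_i\Psi\|\le w\alpha/N$ and $\|Z_i\|\le w/N$. For $i\ne i'$ we also have $\|q_{i'}Z_i\|=\|q_iW_ip_iq_{i'}\Psi\|\le w\alpha/N$, and therefore
\[
|\scp{Z_i}{Z_{i'}}|=|\scp{q_{i'}Z_i}{q_iZ_{i'}}|\le(w\alpha/N)^2 .
\]
Summing, we obtain
\[
\Big\|\sum_iW_i\Psi\Big\|\le w\alpha+w\,(N^{-1}+\alpha^2)^{1/2}.
\]
Thus \eqref{eq:derivative} is at most $4w\,(\alpha^2+N^{-1})$. Integrate from $\alpha(0)=0$, take the maximum over $j$, and apply Gronwall's inequality to $\alpha^2+N^{-1}$.
\end{proof}

By Theorem \ref{thm:wp},
\begin{equation}\label{eq:G}
G(t)\le Ct\quad\text{under (M)},\qquad G(t)\le C\e^{Ct}\quad\text{under (SR)}.
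\end{equation}

We now define the comparison vector. Let $J$ consist of $I$ and the four particles on which $K$ acts, so that $|J|\le5(k+l)$. Write
\[
\prod_{j\in J}p_j\,\Psi=s\,\Theta,\qquad \Theta=\Big(\bigotimes_{j\in J}f_j\Big)\otimes\xi,\qquad\text{and set}\qquad \Xi:=\Psi-\Theta .
\]
Here $s\in[0,1]$, and $\xi$ is a unit vector in the remaining variables (arbitrary if $s=0$). Then $\scp{\Theta}{\Psi}=s$. The commuting projections satisfy $1-\prod_{j\in J}p_j\le\sum_{j\in J}q_j$, so Lemma \ref{lem:count} gives
\begin{equation}\label{eq:close}
\|\Xi\|^2=2(1-s)\le2(1-s^2)\le2|J|\alpha^2\le10\,\frac{k+l}{N}\,\e^{G(t)} .
\end{equation}
Moreover, $\Theta$ is the tensor product of $\Phi_t$ and a unit vector, so by \eqref{eq:energy}
\begin{equation}\label{eq:same}
\|\Theta\|_K=\|\Psi\|_K\le C,\qquad\text{and hence}\qquad\|\Xi\|_K\le C .
\end{equation}

Regard a function $F\in L^2(\R^{3N})$ as the kernel of a Hilbert--Schmidt operator $\widehat F$ from the variables outside $I$ to those in $I$. Then $\|\widehat F\|_{HS}=\|F\|$, $\gamma^{(k,l)}_{N,t}=\widehat\Psi\widehat\Psi^*$ and $P^{(k,l)}_t=\widehat\Theta\widehat\Theta^*$. Let $B:=S_{k,l,\theta}^{1/2}$. It acts only in the variables $I$, and $\Psi,\Theta$ lie in its domain, so $B\widehat F=\widehat{BF}$ for $F=\Psi,\Theta,\Xi$. Thus
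\[
B\big(\gamma^{(k,l)}_{N,t}-P^{(k,l)}_t\big)B=(B\widehat\Xi)(B\widehat\Psi)^*+(B\widehat\Theta)(B\widehat\Xi)^* .
\]
The inequality $\Tr|LM^*|\le\|L\|_{HS}\|M\|_{HS}$ yields, for every $\theta\in[0,1]$,
\begin{equation}\label{eq:CS}
d_\theta\le\|B\Xi\|\,\big(\|B\Psi\|+\|B\Theta\|\big).
\end{equation}
For $\theta=0$ this reads $d_0\le2(k+l)\|\Xi\|$. Together with \eqref{eq:close} and \eqref{eq:G}, it proves part (1) of both theorems in that case.

\subsection{The case $\theta\in(0,1)$}

Each $F\in\{\Psi,\Theta,\Xi\}$ is symmetric in the particles of $J$ of either species. Hence \eqref{eq:coercive} gives $\scp{F}{h_jF}\le C\|F\|_K^2$ for every $j\in I$. By H\"older's inequality for the spectral measure of $h_j$,
\[
\|BF\|^2=\sum_{j\in I}\scp{F}{h_j^\theta F}\le\sum_{j\in I}\scp{F}{h_jF}^\theta\|F\|^{2-2\theta}\le C(k+l)\,\|F\|_K^{2\theta}\|F\|^{2-2\theta}.
\]
Inserting this into \eqref{eq:CS} and using \eqref{eq:same} for $\Psi$ and $\Theta$, we find
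\begin{equation}\label{eq:master}
d_\theta\le C(k+l)\,\|\Xi\|_K^{\theta}\,\|\Xi\|^{1-\theta},\qquad 0\le\theta\le1 .
\end{equation}
Now $\|\Xi\|_K\le C$ and \eqref{eq:close} give
\[
d_\theta\le C(k+l)\Big(\frac{k+l}{N}\Big)^{(1-\theta)/2}\e^{G(t)/2}.
\]
In view of \eqref{eq:G} and $N\ge N_1$, this is part (1) of Theorems \ref{thm:M} and \ref{thm:SR}.

\subsection{The case $\theta=1$}

By \eqref{eq:master} it remains to estimate $\|\Xi\|_K$. Expanding the identity $\|\Theta+\Xi\|_K^2=\|\Theta\|_K^2$ from \eqref{eq:same} gives
\begin{equation}\label{eq:square}
\|\Xi\|_K^2=-2\re\scp{K^{1/2}\Theta}{K^{1/2}\Xi}.
\end{equation}
Write $\Theta=\Phi_t\otimes\zeta$ with $\|\zeta\|=1$. For any $\eta\in L^2(\R^{12})$ in the operator domain $D(K)$, split $\Theta=\eta\otimes\zeta+(\Phi_t-\eta)\otimes\zeta$. Then \eqref{eq:square} and $\|\Xi\|_K\le C$ give
\begin{equation}\label{eq:eta}
\|\Xi\|_K^2\le2\|K\eta\|\,\|\Xi\|+C\|\Phi_t-\eta\|_K .
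\end{equation}
Neither $K$ nor $\Phi_t$ depends on $N$. So \eqref{eq:close} implies $\limsup_{N\to\infty}\|\Xi\|_K^2\le C\|\Phi_t-\eta\|_K$ for each fixed $\eta$. Since $D(K)$ is dense in the form domain of $K$, we conclude that $\|\Xi\|_K\to0$. This proves Theorem \ref{thm:M}(2).

Under (SR) we may take $\eta=\Phi_t$. Indeed, $\psi_t,\vphi_t\in H^1=D(T^{(a)})$, so by \eqref{eq:Hardy} every term of $K$ maps $\Phi_t$ into $L^2$. Hence $\Phi_t\in D(K)$ and $\|K\Phi_t\|\le C(1+\nu(t))\le C\e^{Ct}$. Now \eqref{eq:eta} reads $\|\Xi\|_K^2\le C\e^{Ct}\|\Xi\|$, and \eqref{eq:master} becomes
\[
d_\theta\le C(k+l)\,\e^{Ct}\,\|\Xi\|^{1-\theta/2}.
\]
With \eqref{eq:close} and \eqref{eq:G}, this proves Theorem \ref{thm:SR}(2). \qed

\begin{remark}
Under (M), the choice $\eta=\Phi_t$ is admissible whenever $\psi_t,\vphi_t\in D(D_A^2)$, and it then gives $d_1(t)=O(N^{-1/4})$.
\end{remark}

\appendix

\section{Proof of \eqref{eq:coercive} and self-adjointness of $H_N$}\label{app:A}

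Under (M), the bound \eqref{eq:Hardy} and $|u|\le\delta u^2+(4\delta)^{-1}$ give $|u(\cdot-z)|\le\varepsilon T^{(a)}+C_\varepsilon$ for every $\varepsilon>0$, uniformly in $z$. Apply this in $x$ or in $y$ to each of the three potentials in $K$. For small $\varepsilon$ and large $\kappa$ we obtain \eqref{eq:coercive}.

Under (SR) we use, as in \cite{AHH}, Kato's inequality $|\cdot-z|^{-1}\le\frac\pi2\sqrt{-\Delta}\le\frac\pi2T^{(a)}$; see \cite{Her}. It gives the upper bound at once. For the lower bound, set
\[
\beta_1:=R\Big(\frac4\pi-\lambda_-^{(1,1)}\Big)>0,\qquad \beta_2:=R^{-1}\Big(\frac4\pi-\lambda_-^{(2,2)}\Big)>0 .
\]
The first two summands of $K$ are bounded below by $\frac\pi4\beta_1T^{(1)}_x$ and $\frac\pi4\beta_2T^{(2)}_y$. The potential $u^{(1,2)}(x-y)$ is bounded below by $-\frac\pi2\lambda^{(1,2)}_-$ times either kinetic energy, and hence times any convex combination of the two. With the weights $\beta_a/(\beta_1+\beta_2)$ we get
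\[
K-\kappa\ge\frac\pi4\Big(1-\frac{2\lambda^{(1,2)}_-}{\beta_1+\beta_2}\Big)\big(\beta_1T^{(1)}_x+\beta_2T^{(2)}_y\big).
\]
By (SR), $2\lambda^{(1,2)}_-<2\sqrt{\beta_1\beta_2}\le\beta_1+\beta_2$. So \eqref{eq:coercive} holds with $\kappa=1$.

In both cases, averaging \eqref{eq:coercive} as in \eqref{eq:average} shows that
\[
c\sum_jh_j\le H_N+\kappa\sqrt{N_1N_2}\le C\sum_jh_j
\]
as forms on $\cQ$. The form $H_N$ is therefore closed and bounded below on $\cQ$, and it defines a self-adjoint operator. This operator commutes with permutations within each species, so $\Psi_t$ keeps its bosonic symmetry.

\section{Proof of Theorem \ref{thm:wp}}\label{app:B}

The argument is standard; compare \cite{Len}. The use of the interaction picture for energy conservation is taken from \cite{AHH}. We treat both cases together, with $X:=H^1_A\subset Y$.

\paragraph{Local existence.} For each potential $u=u^{(a,b)}$ we claim that
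\begin{equation}\label{eq:tame}
\big\|(u*(\bar fg))\,v\big\|_X\le C\|f\|_Y\|g\|_Y\|v\|_X .
\end{equation}
Let $V=u*(\bar fg)$. The form bounds on $|u|$ in Appendix \ref{app:A} and Cauchy--Schwarz give $\|V\|_\infty\le C\|f\|_Y\|g\|_Y$. The Sobolev and diamagnetic inequalities give $X\subset L^6$ and $Y\subset L^3$. Since $|\nabla u|\le C|x|^{-2}$, the Hardy--Littlewood--Sobolev inequality $\||x|^{-2}*\rho\|_3\le C\|\rho\|_{3/2}$ \cite[Theorem 4.3]{LL} gives $\|\nabla V\|_3\le C\|f\|_Y\|g\|_Y$. Now \eqref{eq:tame} follows from $D_A(Vv)=VD_Av-\ii(\nabla V)v$ and H\"older's inequality.

By \eqref{eq:tame}, the cubic nonlinearity in \eqref{eq:Hartree} is Lipschitz on bounded subsets of $X\times X$. The groups $\e^{-\ii tT^{(a)}}$ are strongly continuous and isometric on $X$. Write $f^{(1)}=\psi$ and $f^{(2)}=\vphi$. The contraction principle, applied to
\begin{equation}\label{eq:Duhamel}
\e^{\ii tT^{(a)}}f^{(a)}_t=f^{(a)}_0-\ii\int_0^t\e^{\ii sT^{(a)}}V^{(a)}_sf^{(a)}_s\,\dd s ,
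\end{equation}
gives a unique maximal solution that is continuous in $X\times X$. It is global unless its norm blows up in finite time. The right side of \eqref{eq:Duhamel} is $C^1$ in $X$, so $f^{(a)}\in C^1(Y^*)$ and \eqref{eq:Hartree} holds in $Y^*$.

\paragraph{Conservation laws.} We omit the superscript $(a)$, and brackets include the pairing of $Y^*$ with $Y$. The mass and the kinetic energy of $f_t$ equal those of $\e^{\ii tT}f_t$. Differentiating \eqref{eq:Duhamel} in $X$ thus gives
\[
\frac{\dd}{\dd t}\|f\|^2=2\im\scp{f}{Vf}=0,\qquad\frac{\dd}{\dd t}\scp{f}{Tf}=2\im\scp{Tf}{Vf}.
\]
Let $r_1=R$ and $r_2=R^{-1}$. The potential energy is $U=\frac12\sum_ar_a\scp{f}{Vf}$, and the expression $\sum_ar_a\int V_s|f_t|^2$ is symmetric in $s$ and $t$. Therefore
\[
U(s)-U(t)=\frac12\sum_ar_a\re\big\langle(V_s+V_t)(f_s+f_t),\,f_s-f_t\big\rangle .
\]
As $s\to t$, the first entry tends to $4V_tf_t$ in $X$ by \eqref{eq:tame}, while $(f_s-f_t)/(s-t)\to-\ii(T+V_t)f_t$ in $Y^*$. Hence $U'=2\sum_ar_a\im\scp{Vf}{Tf}$. This cancels the derivative of $\sum_ar_a\scp{f}{Tf}$, so $\cE$ is conserved.

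\paragraph{Global bounds.} We have $\cE(\psi_t,\vphi_t)+\kappa=\|\psi_t^{\otimes2}\otimes\vphi_t^{\otimes2}\|_K^2$. The conservation laws and \eqref{eq:coercive} therefore give $\|\psi_t\|_Y+\|\vphi_t\|_Y\le C$. Under (M) we have $X=Y$, so $\nu\le C$. Under (SR), \eqref{eq:tame} and \eqref{eq:Duhamel} give
\[
\|f_t\|_X\le\|f_0\|_X+C\int_0^t\|f_s\|_X\,\dd s ,
\]
so $\nu(t)\le C\e^{Ct}$ by Gronwall's inequality. In neither case can the solution blow up. \qed

\begin{thebibliography}{AHH}

\bibitem[An]{An} Anapolitanos, I.: Rate of convergence towards the Hartree--von Neumann limit in the mean-field regime. Lett. Math. Phys. 98, 1--31 (2011).

\bibitem[AH]{AH} Anapolitanos, I.; Hott, M.: A simple proof of convergence to the Hartree dynamics in Sobolev trace norms. J. Math. Phys. 57, 122108 (2016).

\bibitem[AHH]{AHH} Anapolitanos, I.; Hott, M.; Hundertmark, D.: Derivation of the Hartree equation for compound Bose gases in the mean field limit. arXiv:1702.00827 (2017).

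\bibitem[FG]{FG} Fuchs, C. A.; van de Graaf, J.: Cryptographic distinguishability measures for quantum-mechanical states. IEEE Trans. Inform. Theory 45, 1216--1227 (1999).

\bibitem[He]{He} Heil, T.: Mean-field limits in bosonic systems. Master's thesis, LMU Munich (2012).

\bibitem[Her]{Her} Herbst, I. W.: Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$. Commun. Math. Phys. 53, 285--294 (1977).

\bibitem[Ho]{Ho} Hott, M.: Convergence rate towards the fractional Hartree-equation with singular potentials in higher Sobolev norms. arXiv:1805.01807 (2018).

\bibitem[KP]{KP} Knowles, A.; Pickl, P.: Mean-field dynamics: singular potentials and rate of convergence. Commun. Math. Phys. 298, 101--138 (2010).

\bibitem[Lee]{Lee} Lee, J.: Rate of convergence towards equations of Hartree type for mixture condensates with factorized initial data. arXiv:1907.03388 (2019).

\bibitem[Len]{Len} Lenzmann, E.: Well-posedness for semi-relativistic Hartree equations of critical type. Math. Phys. Anal. Geom. 10, 43--64 (2007).

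\bibitem[LW]{LW} Liang, H.; Wang, Z.: Purified projection method and Uhlmann fidelity for mixed Hartree dynamics. arXiv:2605.28685 (2026).

\bibitem[LL]{LL} Lieb, E. H.; Loss, M.: Analysis, 2nd edition. American Mathematical Society (2001).

\bibitem[Lu]{Lu} L\"uhrmann, J.: Mean-field quantum dynamics with magnetic fields. J. Math. Phys. 53, 022105 (2012).

\bibitem[MO]{MO} Michelangeli, A.; Olgiati, A.: Mean-field quantum dynamics for a mixture of Bose--Einstein condensates. arXiv:1603.02435 (2016).

\bibitem[MiS]{MiS} Michelangeli, A.; Schlein, B.: Dynamical collapse of boson stars. Commun. Math. Phys. 311, 645--687 (2012).

\bibitem[MPP]{MPP} Mitrouskas, D.; Petrat, S.; Pickl, P.: Bogoliubov corrections and trace norm convergence for the Hartree dynamics. arXiv:1609.06264 (2016).

\bibitem[OM]{OM} de Oliveira, G.; Michelangeli, A.: Mean-field dynamics for mixture condensates via Fock space methods. arXiv:1811.04984 (2018).

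\bibitem[Pe]{Pe} Petrat, S.: Derivation of mean-field dynamics for fermions. PhD thesis, LMU Munich (2014).

\bibitem[Pi]{Pi} Pickl, P.: A simple derivation of mean field limits for quantum systems. Lett. Math. Phys. 97, 151--164 (2011).

\bibitem[U]{U} Uhlmann, A.: The ``transition probability'' in the state space of a $*$-algebra. Rep. Math. Phys. 9, 273--279 (1976).

\end{thebibliography}

\end{document}
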